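\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{Closed $2$-walks in infinite planar graphs:\\ a Gao--Richter type result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every locally finite $3$-connected planar graph has a closed walk in its Freudenthal compactification that visits each vertex once or twice and each end exactly once.
This extends the $2$-walk theorem of Gao and Richter to graphs with any number of ends.
\end{abstract}

\section{Introduction}
A \emph{$k$-walk} of a finite graph is a closed walk that visits every vertex at least once and at most $k$ times.
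By Tutte's Theorem, finite $4$-connected planar graphs have $1$-walks.
This fails for $3$-connected planar graphs, but Gao and Richter showed in 1994 that these still have $2$-walks~\cite{GR}.
Their theorem confirmed a conjecture of Jackson and Wormald~\cite{JW}, and it implies Barnette's Theorem that such graphs have spanning trees of maximum degree at most~$3$~\cite{Barnette}.

An infinite graph can be covered by an ordinary walk with boundedly many visits to each vertex only if it has at most two ends.
Timar proved that every infinite, locally finite, $3$-connected planar graph with at most two ends has a two-way infinite $2$-walk, and a one-way infinite one if there is just one end~\cite{Timar}.
Biebighauser and Ellingham removed local finiteness from the second statement~\cite{BE}.

For graphs with more ends, the natural setting is the space $|G|$ formed by a graph $G$ and its ends, as in the work of Diestel and K\"uhn~\cite{DK}.
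Bruhn conjectured that Tutte's Theorem holds there: every locally finite $4$-connected planar graph should have a Hamilton circle (see~\cite{survey}).
Bruhn and Yu proved this for $6$-connected graphs with finitely many ends~\cite{BY}.
Cui, Wang and Yu proved it for plane graphs in which no cycle has infinitely many vertices on both sides~\cite{CWY}.
The companion question, which as far as we know goes back to~\cite{BY}, is whether the Gao--Richter Theorem holds in this setting.
Timar's result covers the graphs with one end.
We answer the question in general.

To be precise, a \emph{closed walk in $|G|$} is a continuous map $\sigma\colon S^1\to|G|$ such that, for every open edge $e$, each component of $\sigma^{-1}(e)$ is mapped homeomorphically onto~$e$.
These components are the \emph{traversals} of~$e$.
The \emph{visits} to a vertex or end are the points of its preimage.
We call $\sigma$ a \emph{$2$-walk} of~$G$ if it visits every vertex and every end once or twice.

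\begin{theo}\label{main}
Every locally finite $3$-connected planar graph has a $2$-walk.
This can be chosen to visit every end exactly once.
\end{theo}

The difficulty lies in the ends.
One can take a limit of walks in finite approximations, as K\"undgen, Li and Thomassen do for cycles~\cite{KLT}.
This controls the visits to vertices, but gives no bound on the visits to an end.
One can also delete a finite vertex set and contract the components that remain.
But this may destroy $3$-connectedness, and a $2$-walk of the contracted graph need not visit the new vertices only once.

Our proof applies to many graphs that are not locally finite.
The \emph{degree} of an end is the maximum number of disjoint rays in it.

\begin{theo}\label{general}
The conclusion of Theorem~\ref{main} holds for every countable $3$-connected planar graph with no end of degree~$1$.
\end{theo}

The condition on the ends cannot be dropped (Proposition~\ref{example}).
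Theorem~\ref{main} also yields a topological version of Barnette's Theorem (Corollary~\ref{tree}).

Here is a plan of the proof.
We approximate the walk by finite sequences of vertices and \emph{regions}, which are vertex sets that the walk will enter only once.
Regions are defined in Section~\ref{prelim}.
In Section~\ref{deleting} we show how to remove the first or last vertex of a region.
This step is in the spirit of the arguments with chains of blocks in~\cite{Barnette, Cui, GR}, and for finite graphs nothing more is needed.
In an infinite graph, however, repeating it may lead off towards an end and leave other vertices uncovered.
So in Section~\ref{splitting} we show how to cut a region in two at a prescribed vertex.
As in Thomassen's proof of Tutte's Theorem~\cite{Thomassen}, we delete a connected subgraph and take a chain of blocks in what is left.
But we use a finite tree in place of a part of a face boundary, which might run through ends.
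In Section~\ref{limit} we combine the two steps and pass to the limit.

\section{Preliminaries}\label{prelim}
We follow~\cite{Diestel} for terminology, in particular for ends and for the topology of~$|G|$.
Until the end of Section~\ref{limit}, let $G=(V,E)$ be a countable $3$-connected planar graph that is locally finite or has no end of degree~$1$.
Planarity enters only through the fact that $G$ has no $K_{3,3}$ minor.

We identify vertex sets with the subgraphs they induce.
Connected sets are non-empty.
Two disjoint sets are \emph{adjacent} if some edge joins them.

A set $D\sub V$ is \emph{finitely attached} if some finite vertex set meets all edges between $D$ and $V\sm D$.
Finite sets are finitely attached.
So are complements, finite unions, finite intersections and components of finitely attached sets.
If $D$ is finitely attached and $\omega$ is an end, then either all rays of $\omega$ have tails in~$D$, or all have tails in $V\sm D$.
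In the first case $\omega$ \emph{lives in}~$D$.

\subsection{Tips and hulls}
Let $D$ be a connected set and $c$ a cutvertex of~$D$.
A component $L$ of $D-c$ is a \emph{tip} of~$D$, with \emph{root}~$c$, if $L+c$ has no cutvertex.
So a tip is an endblock with its cutvertex removed, and a set without cutvertices has no tips.

\begin{lem}\label{tips}
Let $D\sub V$ be connected.
\begin{enumerate}[\rm(a)]
\item The tips of $D$ are disjoint and contain no cutvertex of~$D$. Deleting any of them leaves a connected set that contains their roots.
\item Every tip of $D$ has at least two neighbours outside~$D$.
\item If $D'\supseteq D$ is connected, then every tip of $D$ with no neighbour in $D'\sm D$ is a tip of~$D'$.
\item Suppose that $D$ is finitely attached. If $c$ is a cutvertex of~$D$, then every component of $D-c$ includes a tip of~$D$. If $D$ has finitely many tips, then it has finitely many blocks.
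\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (c) are immediate from the definition.
If $L$ is a tip with root~$c$, then the neighbourhood of $L$ in $G$ separates $L$ from the non-empty set $D\sm(L+c)$.
So it has at least three vertices, which gives~(b).

For (d) it is enough to show that the block tree of $D$ has no ray.
Suppose it has one, with cutvertices $c_1,c_2,\dots$ in this order, and let $P$ be a ray in $D$ through all of them.
Let $L_i$ be the component of $D-c_i$ containing a tail of~$P$.
The sets $L_i$ are finitely attached and decreasing, and their intersection is empty.

If $G$ is locally finite, then only finitely many edges leave~$D$.
So some $L_i$ has $c_i$ as its only neighbour in~$G$, which is impossible.
In general, every ray equivalent to $P$ has a tail in~$D$, and this tail has a further tail in each~$L_i$.
For all large $i$ it starts outside~$L_i$, and hence contains~$c_i$.
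So the end of $P$ has degree~$1$, again a contradiction.
\end{proof}

\begin{lem}\label{K33}
Let $D,X,Y$ be disjoint connected sets.
\begin{enumerate}[\rm(a)]
\item At most two tips of $D$ are adjacent to both $X$ and~$Y$.
\item If a vertex $w\notin D\cup X\cup Y$ has neighbours in all three sets, then at most one tip of $D$ is adjacent to both $X$ and $Y$ but not to~$w$.
\end{enumerate}
\end{lem}

\begin{proof}
Three tips as in (a), or two tips as in (b) together with~$\{w\}$, would be the branch sets on one side of a $K_{3,3}$ minor.
The branch sets on the other side would be $X$, $Y$ and what remains of $D$ when these tips are deleted.
\end{proof}

Let $T$ be a finite tree that is a subgraph of a connected set~$D$.
The \emph{hull} of $T$ in $D$ is the union of $V(T)$ with all blocks of $D$ that contain an edge of~$T$.
It is connected.
If $T$ has only one vertex, we count this as a leaf.

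\begin{lem}\label{hull}
Let $H$ be the hull of $T$ in~$D$.
\begin{enumerate}[\rm(a)]
\item Every component of $D\sm H$ has exactly one neighbour in~$H$.
\item For every vertex~$c$, every component of $H-c$ contains a leaf of~$T$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear if $T$ has only one vertex.
Otherwise the blocks that define $H$ form a connected graph with vertex set~$H$.
A component of $D\sm H$ with two neighbours in $H$ would give a cycle that leaves $H$ and shares an edge with one of these blocks.
This is impossible, so (a) holds.

For (b), let $v\in H-c$ and let $B$ be one of these blocks containing~$v$.
Then $B-c$ is connected and meets $T-c$, and every component of $T-c$ contains a leaf of~$T$.
\end{proof}

\subsection{Regions}
\begin{defi}\label{region}
A \emph{region} is a triple $(R,x,y)$ with $x,y\in R\sub V$ such that
\begin{itemize}
\item $R$ is finitely attached,
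\item both $R$ and $V\sm R$ are connected,
\item each of $x$ and $y$ has a neighbour outside~$R$, and
\item at most one tip of $R$ contains neither $x$ nor~$y$.
\end{itemize}
\end{defi}

We call $x$ the \emph{entry}, $y$ the \emph{exit}, and both of them \emph{terminals}.
They may be equal.
A tip containing no terminal is \emph{free}.
The definition is symmetric in $x$ and~$y$, so the \emph{reverse} $(R,y,x)$ is a region too.

The \emph{spine} of the region is the hull in $R$ of an $x$--$y$ path.
It does not depend on the path, since all such paths use edges of the same blocks.

\begin{lem}\label{spine}
Let $(R,x,y)$ be a region with spine $H\ne R$.
Then $R\sm H$ is connected and has exactly one neighbour in~$H$.
It is also adjacent to $V\sm R$.
\end{lem}

\begin{proof}
By Lemma~\ref{hull}(a), each component of $R\sm H$ has exactly one neighbour in~$H$.
If there were several components, then these neighbours would be cutvertices of~$R$, and by Lemma~\ref{tips}(d) each component would include a free tip.
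So there is only one.
It is adjacent to $V\sm R$ because $G$ has no cutvertex.
\end{proof}

\section{Deleting a terminal}\label{deleting}
The next lemma says that a walk entering a region at $x$ may make one excursion from~$x$, through a region~$K$, and then go on through a region~$D$.

\begin{lem}\label{delete}
Let $(R,x,y)$ be a region.
Then $R-x$ is the disjoint union of sets $K$ and $D$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Either $K$ is empty, or $(K,k_1,k_2)$ is a region for some neighbours $k_1,k_2$ of~$x$.
\item If $x=y$, then $D$ is empty. Otherwise $(D,x',y)$ is a region for some neighbour $x'$ of~$x$.
\item If $R-x$ has a component not containing~$y$, then $K$ is that component, and the spine of $(K,k_1,k_2)$ contains all neighbours of $x$ in~$K$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $R\ne\{x\}$. Put $Z=V\sm R$.
Each of the sets $K$ and $D$ chosen below is empty, or is connected, finitely attached and adjacent to~$x$.
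As $x$ is adjacent to~$Z$, their complements are connected.
So in Definition~\ref{region} only the condition on tips needs checking.

Call a tip of a connected subset of $R-x$ \emph{near} if it is adjacent to~$x$, and \emph{far} otherwise.
Let $C$ be a component of $R-x$.
By Lemma~\ref{tips}(b), all its tips are adjacent to~$Z$.
So Lemmas~\ref{K33}(a) and~\ref{tips}(c) give:
\begin{equation}\label{nearfar}
\text{$C$ has at most two near tips, and its far tips are tips of $R$.}
\end{equation}

\medskip\noindent
\emph{Case 1: some component $K$ of $R-x$ does not contain~$y$.}
There is only one such component, since otherwise each would include a free tip of~$R$.
Let $D=R\sm(K+x)$.
If $x=y$, then $D$ is empty.
If not, then $D$ is the component containing~$y$, and $x$ is a cutvertex of~$R$.
So the free tip of $R$ lies in~$K$.
By~\eqref{nearfar}, the tips of $D$ avoiding $y$ are near, and there are at most two of them.
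We obtain (b) by choosing a neighbour $x'\in D$ of~$x$, in one of these tips if there is any.

By~\eqref{nearfar}, the set $K$ has at most two near tips and at most one far tip.
In particular it has finitely many blocks.
Choose neighbours $k_1,k_2\in K$ of $x$ such that every near tip contains one of them.
Then $(K,k_1,k_2)$ is a region.
Subject to this, let a $k_1$--$k_2$ path in $K$ use edges of as many blocks of $K$ as possible.
Suppose that the spine $H$ of $(K,k_1,k_2)$ misses a neighbour $k\in K$ of~$x$.

If $K$ has at most one near tip, then its blocks are arranged in a path.
We may assume that $k_1$ lies in the first block and in no other.
Replacing $k_2$ by $k$ then improves our choice.
So $K$ has two near tips $L_1$ and~$L_2$, and both lie in~$H$.
The set $F=K\sm H$ is connected by Lemma~\ref{spine}.
Its unique neighbour in $H$ is a cutvertex of~$K$, and so lies in the connected set $H'=H\sm(L_1\cup L_2)$.
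Moreover $F$ is adjacent to~$x$, and by $3$-connectedness also to~$Z$.
Thus $L_1,L_2,F$ and $\{x\},Z,H'$ form a $K_{3,3}$ minor.
This contradiction proves~(c).

\medskip\noindent
\emph{Case 2: the set $C=R-x$ is connected and contains~$y$.}
By~\eqref{nearfar}, among the tips of $C$ avoiding $y$ at most two are near and at most one is far.
If there are at most two altogether, take $K=\emptyset$ and $D=C$, and choose $x'$ in a near one if there is any.
So we may assume that the tips of $C$ avoiding $y$ are a far tip $L_0$ and two near tips $L_1,L_2$.
Note that $L_0$ is the free tip of~$R$.

Pick $a\in L_0$ and a neighbour $x'\in L_1$ of~$x$.
Let $D$ be the hull in $C$ of a minimal tree containing $x'$, $y$ and~$a$, and let $K=C\sm D$.
By Lemma~\ref{hull}(b), every tip of $D$ contains one of $x',y,a$, which gives~(b).
The same lemma shows that $L_2$ is disjoint from~$D$.
By Lemmas~\ref{hull}(a) and~\ref{tips}(d), every component of $K$ includes a tip of~$C$, and this can only be~$L_2$.
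So $K$ is connected and adjacent to~$x$, and it has a unique neighbour $c$ in~$D$.

The set $Z\cup D$ is connected, because $y$ has a neighbour in~$Z$.
By Lemma~\ref{tips}(b), every tip of $K$ is adjacent to it.
So $K$ has at most two near tips, by Lemma~\ref{K33}(a).
Every far tip of $K$ is adjacent to~$c$, since otherwise it would be a free tip of $R$ other than~$L_0$.
By Lemma~\ref{tips}(b), it is also adjacent to~$Z$.
Now Lemma~\ref{K33}(b), applied to the sets $K,D,Z$ and the vertex~$x$, shows that $K$ has at most one far tip.
We obtain (a) by choosing $k_1$ and $k_2$ so that every near tip contains one of them.
\end{proof}

\section{Splitting a region}\label{splitting}
We now show how to turn a vertex of the spine into a terminal.

\begin{lem}\label{split}
Let $(R,x,y)$ be a region with spine~$H$, and let $w\in H\sm\{x,y\}$ have a neighbour outside~$H$.
Then, after reversing the region if necessary, we can partition $R$ into sets $R_1\supseteq R\sm H$ and $R_2$ such that $(R_1,x,w)$ and $(R_2,w',y)$ are regions for some neighbour $w'$ of~$w$.
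\end{lem}

The proof takes up the rest of this section.

\subsection{The construction}
Put $F=R\sm H$ and $Z=V\sm H$.
By Lemma~\ref{spine}, the set $Z$ is connected and $H$ is finitely attached.
If $F$ is non-empty, let $a$ be its neighbour in~$H$. Otherwise let $a=x$.
By Lemma~\ref{hull}(b),
\begin{equation}\label{chain}
\text{for every vertex $c$, every component of $H-c$ contains $x$ or $y$.}
\end{equation}

By \eqref{chain} and Menger's Theorem there is an $x$--$y$ path $P$ in $H$ through~$w$.
If $a\ne w$, then \eqref{chain} also gives a path $Q$ in $H-w$ from $a$ to~$P$, meeting $P$ only in its last vertex.
If $a=w$, let $Q$ be the trivial path~$w$.
After reversing the region if necessary, we may assume that $Q$ ends on $xPw$; if $F$ is empty, no reversal is needed.
Then
\[T=xPw\cup Q\]
is a finite tree containing $x$, $w$ and~$a$.
Its leaves are among these vertices, and $T-w$ is connected.

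Let $U$ be the component of $H-T$ containing~$y$.
It contains the successor of $w$ on~$P$.
Call a tip of $U$ \emph{private} if it avoids~$y$, is adjacent to~$w$, and is not adjacent to $T-w$.
Choose a neighbour $w'\in U$ of~$w$, in a private tip if there is one.
Let $C$ be the hull in $U$ of a $w'$--$y$ path.

Every component of $U\sm C$ has exactly one neighbour in~$C$, so by \eqref{chain} it is adjacent to~$T$.
The components of $H-T$ other than $U$ are also adjacent to~$T$.
Hence $H\sm C$ is connected.
Let $H_1$ be the hull of $T$ in $H\sm C$, and put
\[R_1=H_1\cup F,\qquad R_2=H\sm H_1.\]

\subsection{Both parts are regions}
\begin{lem}\label{pieces}
Every component of $R_2\sm C$ lies in~$U$, has exactly one neighbour in $H_1$ and exactly one in~$C$, and is adjacent to~$Z$.
The sets $R_1$ and $R_2$ are connected and finitely attached, and have connected complements.
\end{lem}

\begin{proof}
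A component $M$ of $R_2\sm C$ has exactly one neighbour in $H_1$ by Lemma~\ref{hull}(a).
So by \eqref{chain} it is adjacent to~$C$.
As it avoids~$T$, it lies in a component of $U\sm C$, and thus has only one neighbour in~$C$.
By $3$-connectedness it is adjacent to~$Z$.

It follows that $R_2$ is connected, and clearly $R_1$ is.
Their complements are connected because $x\in R_1$ and $y\in R_2$ have neighbours in $V\sm R$.

It remains to show that $R_2$, and hence $R_1=R\sm R_2$, is finitely attached.
Each component of $U\sm C$ has exactly one neighbour in $C$ and at least one in~$T$.
By $3$-connectedness, it is therefore adjacent to two members of the finite family consisting of $Z$ and the sets $\{t\}$ with $t\in V(T)$.
Three components adjacent to the same two members would, together with~$C$, give a $K_{3,3}$ minor.
So $U\sm C$ has finitely many components.
Each is a component of $U-c$ for some vertex~$c$, and $U$ is finitely attached.
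Hence $C$ is finitely attached.

Similarly, $R_2\sm C$ has at most two components, since each is adjacent to $H_1$, $C$ and~$Z$.
Each of them is a component of $H$ minus two vertices, and so is finitely attached.
\end{proof}

Each of $x,w$ has a neighbour outside~$R_1$, and each of $w',y$ has a neighbour outside~$R_2$.
So the next two lemmas complete the proof of Lemma~\ref{split}.

\begin{lem}
At most one tip of $R_1$ avoids both $x$ and~$w$.
\end{lem}

\begin{proof}
If $F$ is empty, then $a=x$, and by Lemma~\ref{hull}(b) there is no such tip.
Otherwise $a$ is a cutvertex of~$R_1$, so every tip of $R_1$ lies in $F$ or in $H_1-a$.
A tip in $H_1-a$, with root~$c$ say, is a component of $H_1-c$.
It thus contains a leaf of~$T$, which must be $x$ or~$w$.
A tip in $F$ has no neighbour in~$R_2$, so by Lemma~\ref{tips}(c) it is the free tip of~$R$.
\end{proof}

\begin{lem}
At most one tip of $R_2$ avoids both $w'$ and~$y$.
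\end{lem}

\begin{proof}
Let $L$ be such a tip, with root~$c$.
Every component of $C-c$ contains $w'$ or~$y$, so $L$ is disjoint from~$C$.
By Lemma~\ref{pieces} it has at most one neighbour in~$H_1$, and by \eqref{chain} it has at least one.
With Lemma~\ref{tips}(b) we conclude:
\begin{equation}\label{corner}
\text{$L$ has exactly one neighbour in $H_1$, and $L$ is adjacent to $Z$.}
\end{equation}

Suppose first that $w'$ lies in a private tip $L^*$ of~$U$, with root~$c^*$.
Every $w'$--$y$ path in $U$ uses an edge of the block $L^*+c^*$, so $L^*+c^*\sub C\sub R_2\sub U$.
If $R_2=L^*+c^*$, then $R_2$ has no tips.
Otherwise $L^*$ is a tip of~$R_2$.
It is adjacent to $w\in H_1$.
Its second neighbour outside~$U$, given by Lemma~\ref{tips}(b), is not in $T$ and so is in~$Z$.
By Lemma~\ref{K33}(a), at most one further tip of $R_2$ is adjacent to both $H_1$ and~$Z$, and we are done by~\eqref{corner}.

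Now suppose that $U$ has no private tip.
If the neighbour of $L$ in $H_1$ were~$w$, then $L$ would have no neighbour in $U\sm R_2$ or in $T-w$, as both lie in $H_1-w$.
By Lemma~\ref{tips}(c) it would be a private tip of~$U$.
So $L$ is adjacent to $H_1-w$ and to~$Z$, but not to~$w$.
The set $H_1-w$ is connected, since by Lemma~\ref{hull}(b) each of its components meets $T-w$.
Moreover, $w$ has neighbours in $R_2$, in $H_1-w$ and in~$Z$.
By Lemma~\ref{K33}(b) there is at most one such tip~$L$.
\end{proof}

\section{From regions to a walk}\label{limit}
\subsection{Itineraries}
Fix a vertex~$p$.
We consider finite sequences whose terms are vertices and regions, where a vertex counts as its own entry and exit.
Such a sequence is an \emph{itinerary} if
\begin{itemize}
\item its first and last terms are $p$, and $p$ occurs nowhere else,
\item the exit of each term is adjacent to the entry of the next,
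\item its regions are disjoint and contain no vertex that occurs as a term, and
\item every vertex outside its regions occurs once or twice as a term.
\end{itemize}
The vertices occurring as terms are \emph{settled}.
As $G-p$ has no cutvertex, the sequence $p,(V-p,x,x),p$ is an itinerary for every neighbour $x$ of~$p$.

Lemma~\ref{delete} lets us replace a region $(R,x,y)$ of an itinerary by
\[x,\ (K,k_1,k_2),\ x,\ (D,x',y).\]
Here we omit the two middle terms if $K$ is empty, and the last term if $D$ is empty.
Lemma~\ref{split} lets us replace it by $(R_1,x,w),(R_2,w',y)$.
We may also apply either replacement to the reverse of a region and then reverse the result.
In all cases the new subsequence has entry $x$ and exit~$y$, and we obtain another itinerary.
A \emph{refinement} is the outcome of finitely many such replacements.

\begin{lem}\label{settle}
Let $(R,x,y)$ be a region of an itinerary, and let $v\in R$ have a neighbour outside~$R$.
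Then $v$ is settled in some refinement.
\end{lem}

\begin{proof}
We use induction on the distance $d$ in $R$ from $v$ to the spine~$H$.
Put $F=R\sm H$.
If $d=0$, let $w=v$. Otherwise let $w$ be the neighbour of $F$ in~$H$.
In both cases $w$ has a neighbour outside~$H$.
If $w$ is not a terminal, we apply Lemma~\ref{split}.
After this, $w$ is a terminal of a region $R'\supseteq F$ whose terminals both lie in~$H$.
We settle $w$ by applying Lemma~\ref{delete} to this region or to its reverse.
If $d=0$, we are done.

If $d>0$, then $F$ is a component of $R'-w$ containing no terminal of~$R'$.
By Lemma~\ref{delete}(c), it has now become a region whose spine contains all neighbours of $w$ in~$F$.
A shortest path from $v$ to $H$ in $R$ runs through $F$ and ends in~$w$.
So the distance in $F$ from $v$ to the new spine is less than~$d$, and the induction hypothesis applies.
\end{proof}

Enumerate the vertices as $p=v_1,v_2,\dots$ so that each $v_n$ with $n>1$ has an earlier neighbour.
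By Lemma~\ref{settle} there are itineraries $W_1,W_2,\dots$, each refining the previous one, such that $v_1,\dots,v_n$ are settled in~$W_n$.
If $G$ is finite, the last of them is a $2$-walk.
So from now on let $G$ be infinite.

A \emph{thread} is a sequence $R_1\supseteq R_2\supseteq\dots$ in which each $R_n$ is a region of~$W_n$.
The regions of $W_n$ are finitely many disjoint, finitely attached sets that cover all but finitely many vertices.
So every end lives in exactly one of them, and in this way defines a thread.

\begin{lem}\label{threads}
Every thread is defined by exactly one end.
\end{lem}

\begin{proof}
Let $(R_n)$ be a thread.
For each $n$ pick a vertex $u_n\in R_n$, and then a $u_n$--$u_{n+1}$ path in~$R_n$.
As $R_n$ avoids $v_1,\dots,v_n$, the union of these paths is infinite, connected and locally finite.
So it contains a ray.
Only finitely many vertices of the union lie outside any given~$R_n$, so the end of this ray lives in every~$R_n$.

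Every finite vertex set is disjoint from some~$R_n$, and $R_n$ is connected.
So no finite set separates two ends that both live in every~$R_n$.
\end{proof}

\subsection{The limit}
\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
A \emph{link} of an itinerary is a gap between two consecutive terms.
It carries the edge directed from the exit of the first term to the entry of the second.
A refinement keeps all existing links with their edges, and adds new links only inside regions.
So the links of all the $W_n$ form a countable, linearly ordered set.
Give them positive lengths with sum~$1$.
To each link $\lambda$ assign the open interval $J_\lambda\sub[0,1]$ of that length whose left endpoint is the total length of all earlier links.
These intervals are disjoint, and their union is dense.

Deleting from $[0,1]$ the intervals of the links of $W_n$ leaves one closed interval for each term of~$W_n$.
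An interval that meets no $J_\lambda$ is a single point.
Hence the interval of a vertex term is a single point, and the intervals of the regions in a thread have exactly one point in common.

This common point lies in the interior of each of these intervals.
Indeed, the entry and exit of a region are eventually settled, and from then on the two endpoints of its interval belong to vertex terms.
Thus every $t\in[0,1]$ is of exactly one of three kinds: it lies in some~$J_\lambda$, it is the point of a vertex term, or it is the point of a unique thread.

Define $\sigma\colon[0,1]\to|G|$ as follows.
Map each $J_\lambda$ homeomorphically onto the open edge carried by~$\lambda$, in the given direction.
Map the point of a vertex term to that vertex.
Map the point of a thread to the end given by Lemma~\ref{threads}.
As $\sigma(0)=\sigma(1)=p$, we may regard $\sigma$ as a map on~$S^1$.
It visits every vertex once or twice, and every end exactly once.

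It remains to check continuity.
This is clear inside the~$J_\lambda$.
It is also clear at the point of a vertex term, since the intervals of the adjacent links end at that point.
So let $t$ be the point of a thread $(R_n)$, let $\omega=\sigma(t)$, and let $S\sub V$ be finite.
Choose $n$ with $S\sub\{v_1,\dots,v_n\}$.
Then $R_n$ lies in the component of $G-S$ in which $\omega$ lives.
The interval of $R_n$ is a neighbourhood of~$t$, and its image consists of vertices and edges of $R_n$ and of ends living in~$R_n$.
So this image lies in every basic neighbourhood of $\omega$ defined by~$S$, as required.
\end{proof}

\section{Outlook and open problems}\label{outlook}
Jung extended Barnette's Theorem to locally finite plane graphs without vertex accumulation points~\cite{Jung}.
For topological spanning trees, Theorem~\ref{main} gives an extension that needs no condition on the drawing and also bounds the degrees of the ends.
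Here the \emph{degree} of an end in a subspace of $|G|$ is the maximum number of arcs in that subspace that end in it and are otherwise disjoint.

We use three standard facts about a connected locally finite graph~\cite[Section~8.6]{Diestel}.
A topological path between the two sides of a finite cut passes through an edge of that cut.
If a set of edges meets every non-empty finite cut, then its closure together with all vertices and ends is connected.
And every connected subspace of this form includes a topological spanning tree.

\begin{cor}\label{tree}
Every locally finite $3$-connected planar graph has a topological spanning tree in which every vertex has degree at most~$3$ and every end has degree at most~$2$.
\end{cor}

\begin{proof}
We adapt the argument for finite graphs from~\cite{JW}.
Let $\sigma\colon[0,1]\to|G|$ be the walk constructed above.
Let $E'$ be the set of edges that have a traversal ending in the first visit to some vertex.
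A vertex is reached for the first time only once and is left at most twice, so it is incident with at most three edges of~$E'$.
For every non-empty finite cut, the first traversal of one of its edges ends in the first visit to a vertex on the side not containing~$p$.
So $E'$ meets all these cuts, and there is a topological spanning tree with all its edges in~$E'$.

Suppose that three arcs of this tree end in an end $\omega$ and are otherwise disjoint.
Let $(R_n)$ be the thread of~$\omega$.
For large~$n$, each of the arcs contains a vertex outside~$R_n$, and hence an edge of the finite cut between $R_n$ and $V\sm R_n$.
But $\sigma$ traverses edges of this cut only twice, at the two links of $W_n$ next to~$R_n$.
\end{proof}

Some condition on the ends is needed in Theorem~\ref{general}, even if we allow them to be visited arbitrarily often.

\begin{prop}\label{example}
There is a countable $3$-connected planar graph $G$ such that no closed walk in $|G|$ visits every vertex once or twice.
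\end{prop}

\begin{proof}
Let $G_0$ be a plane~$K^4$.
Obtain $G_{n+1}$ from $G_n$ by placing a new vertex in each face and joining it to the three vertices of that face.
The union $G$ of these triangulations is countable, $3$-connected and planar.
Suppose that $\sigma$ is a closed walk as in the statement.

Let $s$ be the number of vertices of~$G_n$.
The visits to these vertices cut $S^1$ into at most $2s$ open arcs.
Each arc either is a traversal of an edge of~$G_n$, or visits vertices in at most one component of $G-G_n$.
There are $2s-4$ such components, one for each face of~$G_n$.
So at most four arcs are traversals of edges of~$G_n$.
As $n$ is arbitrary, $\sigma$ traverses at most four edges of~$G$.
But by continuity it traverses an edge at every vertex.
\end{proof}

Gao, Richter and Yu showed that in a finite $3$-connected planar graph the $2$-walk can be chosen so that every vertex visited twice lies in a separator of size~$3$~\cite{GRY}.
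Our construction gives no such control, and we leave the following open.

\begin{problem}
Can the $2$-walk in Theorem~\ref{main} be chosen so that it visits every end exactly once, and every vertex visited twice lies in a separator of size~$3$?
\end{problem}

A positive answer would imply Bruhn's conjecture.

\end{document}
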